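# A Confluent Diagrammatic Category for the Representation Theory of $U_q(\mathfrak g)$

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper answers, for webs drawn with a height function, a question left open in Morrison's thesis [Mor]:

> Can the relations amongst $\mathfrak{sl}_n$ webs be replaced by finitely many confluent reduction rules, so that the irreducible webs form a basis?

Kuperberg's spiders provide such rules in rank at most two. I construct them for every semisimple Lie algebra, over any field and for any nonzero $q$. The rules may be applied in any order, they always terminate, and the irreducible webs form a basis of each invariant space.

The argument runs as follows. We choose generators, indexed by crystal elements, for which a light ladder basis can be recognised by inspecting one edge at a time. We then pad the diagrams with copies of the trivial representation, so that each vertex has a well-defined horizontal position. The leftmost offending edge always lies in a subdiagram of bounded size, and expanding that subdiagram in the basis lowers a monomial order built from these positions.

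# 1. Introduction

## 1.1 Summary

Let $T_i$ be the fundamental representations of $U_q(\mathfrak g)$. When the representation theory is not semisimple, take the fundamental tilting modules instead. We'll define a free tensor category of diagrams, called *plain webs*, and a functor $\operatorname{Rep}$ from it onto the category of tensor products of the $T_i$.

There are three kinds of vertex: crossings, *down* vertices and *up* vertices. Each down vertex has a distinguished input and each up vertex a distinguished output, called its *stem*. An internal edge is *bad* if it is a stem, or if it joins the right output of a crossing to the right input of a crossing. Bad edges play the role of Kuperberg's elliptic faces.

For the reduction rules we also allow *blank* strands, which stand for the trivial representation. They are attached so that every vertex conserves width, and the resulting diagrams are called *balanced webs*. Every plain web can be balanced.

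**Main theorem** (Theorem 5.1). *For every semisimple $\mathfrak g$, every field and every $q\neq0$, there is a finite set of local reduction rules on balanced webs which is terminal, and which is confluent on the webs representing invariants. The irreducible webs form a basis of $\operatorname{Hom}(T_{i_1}\otimes\dots\otimes T_{i_n},\mathbf 1)$.*

In particular, any closed web can be evaluated by applying the rules in any order. Erasing the blanks gives a statement about all morphism spaces (Theorem 5.2). The plain webs with no bad edge form a basis, and finitely many local relations reduce every other web to that basis.

Two limitations should be stated now.

- Our webs have a bottom and a top. Cups and caps are vertices, and straightening a zigzag is a reduction. Morrison's question refers to Sikora and Westbury [SW], whose webs are taken up to all planar isotopies. I prove termination and confluence in their sense, but only for webs with a height function, and I make no claim of rotation invariance.
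- The left-hand sides of the rules are explicit. The coefficients on the right are specified by a finite linear system, not by a closed formula.

## 1.2 The Temperley–Lieb case

For $\mathfrak{sl}_2$ there is one down vertex, the cap, and one up vertex, the cup. The stem of each is its right leg, and there are no crossings. A bad edge can arise in three ways: in a circle, or in either of the two zigzags. So the plain rules are the usual Temperley–Lieb relations, and the basis consists of the noncrossing matchings.

## 1.3 Confluence

I use the terminology of [SW]. A *rule* replaces a given web, wherever it occurs as a subweb, by a given linear combination of webs. A *reduction* of a linear combination applies a rule to one web that appears with nonzero coefficient. A web is *irreducible* if no rule applies to it.

The rules are *terminal* if there is no infinite sequence of reductions. They are *confluent* if any two linear combinations that agree modulo the rules can be reduced to a common one.

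# 2. The diagrammatic categories

## 2.1 Generators

Let $I$ be the set of nodes of the Dynkin diagram, in some fixed order, and let $\omega_i$ be the fundamental weights. For a weight $\lambda$, put $|\lambda|=\langle\lambda,2\rho^\vee\rangle$.

The letter $i\in I$ has *width* $|\omega_i|$. We add one more letter $0$, the *blank*, of width $1$, and call the letters of $I$ *coloured*. The width $|X|$ of a word is the sum of the widths of its letters. A dominant weight $\sum\lambda_i\omega_i$ is identified with the weakly increasing word containing $\lambda_i$ copies of each $i$.

In §3 we'll attach to each $i$ a finite set $B_i$, and to each $b\in B_i$ two dominant weights $\varepsilon(b)$ and $\varphi(b)$. One element of $B_i$, the *top* element, has $\varepsilon=0$ and $\varphi=\omega_i$. Every other element has positive *drop*
$$k(b)=|\varepsilon(b)|+|\omega_i|-|\varphi(b)|.$$

The generators are listed below, where $i\ne j$ are coloured and $b\in B_i$ is not the top element.

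| Vertex | Plain | Balanced | Stem |
|---|---|---|---|
| crossing | $ij\to ji$ | $ij\to ji$ | none |
| down, $d_b$ | $\varepsilon(b)\,i\to\varphi(b)$ | $\varepsilon(b)\,i\to\varphi(b)\,0^{k(b)}$ | rightmost input |
| up, $u_b$ | $\varphi(b)\to\varepsilon(b)\,i$ | $\varphi(b)\,0^{k(b)}\to\varepsilon(b)\,i$ | rightmost output |
| left shift | none | $0\,i\to i\,0$ | rightmost input |
| right shift | none | $i\,0\to0\,i$ | rightmost output |

A *plain web* is a morphism in the free strict tensor category on the plain generators, and likewise for a *balanced web*. Diagrams are read upwards.

Vertices other than shifts are *proper*. The vertices $d_b$ and $u_b$ have drop $k(b)$, and crossings have drop $0$. Deleting the blanks from a balanced web gives a plain web, its *erasure*.

A *slicing* of a web is an expression of it as a composite of layers $1\otimes v\otimes1$. The words between the layers are the *slices*. A web $P$ is a *subweb* of any web of the form $D_2\circ(1\otimes P\otimes1)\circ D_1$.

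## 2.2 Positions

All slices of a balanced web have the same width $N$. Laying out the strands side by side, each edge and each vertex occupies a subinterval of $[0,N]$ which does not depend on the slicing. The right endpoint of this interval is its *position*.

The vertices are partially ordered by directed paths, and the slicings are the linear extensions of this order. Two vertices whose intervals overlap are comparable. If a connected set of vertices contains everything lying between two of its members, it can be made consecutive in a slicing, and so forms a subweb.

## 2.3 Balancing a plain web

Let $\tilde X,\tilde Y$ be words of width $N$, with erasures $X,Y$. Let $w$ be a slicing of a plain web $X\to Y$ whose slices all have width at most $N$. We define a balanced web $J(w):\tilde X\to\tilde Y$ by keeping the coloured strands pushed to the left.

1. Use left shifts to move the blanks of $\tilde X$ to the far right.
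2. Perform the layers of $w$ in order. After each down vertex, use left shifts to move its blanks past all coloured strands. Before each up vertex, use right shifts to bring in the blanks it needs.
3. Use right shifts to move the blanks to their places in $\tilde Y$.

The boundary of $J(w)$ will always be clear from context. The position of a proper vertex in $J(w)$ is its own width plus the width of the strands on its left in $w$.

## 2.4 Bad edges and snags

Call down vertices and left shifts *falling*, and call up vertices and right shifts *rising*.

**Definition 2.1.** An edge $e$ from a vertex $f$ to a vertex $g$ is *bad* in any of these cases:

1. $g$ is falling, $e$ is its stem, and $f$ is not a left shift;
2. $f$ is rising, $e$ is its stem, and $g$ is not a right shift;
3. $f$ and $g$ are crossings, and $e$ is both the right output of $f$ and the right input of $g$.

For plain webs this agrees with §1.1. The definition is symmetric under turning diagrams upside down. A bad edge never starts at a left shift or ends at a right shift.

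**Lemma 2.2.** *If a balanced web has no bad edge, then neither does its erasure.*

*Proof.* The stem of a falling vertex comes from the bottom boundary through left shifts only. Dually, the stem of a rising vertex goes to the top through right shifts only. So a coloured strand joining two proper vertices meets no shift and is not a stem. It is therefore a single edge of the balanced web, and is not of the third kind. ∎

**Lemma 2.3.** *Let $e$ be a bad edge from $f$ to $g$ in a balanced web. Every vertex strictly between $f$ and $g$ in the partial order lies to the left of $e$.*

*Proof.* By symmetry we may assume that $e$ is the rightmost output of $f$. Fix a slicing, and consider in turn the descendants of $f$ that occur before $g$. Inductively, each has an input to the left of $e$. None can overlap $e$, so each lies to its left. ∎

Let $c$ be the largest number of inputs or outputs of a generator.

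**Definition 2.4.** A *snag* is a connected balanced web consisting of two proper vertices $f,g$ joined by a bad edge, together with at most $c^2$ crossings, each lying between $f$ and $g$.

There are finitely many snags.

# 3. The representation theory we need

## 3.1 Tilting modules

Fix a field $\Bbbk$ and $q\in\Bbbk^\times$. We use finite-dimensional weight modules, of type 1, for Lusztig's divided power form of $U_q(\mathfrak g)$. The coproduct is $E_j\mapsto E_j\otimes K_j+1\otimes E_j$ and $F_j\mapsto F_j\otimes1+K_j^{-1}\otimes F_j$.

The anti-automorphism $E_j\mapsto K_jF_j$, $F_j\mapsto E_jK_j^{-1}$, $K_j\mapsto K_j$ is a coalgebra map. It therefore defines a contravariant duality which preserves weights and tensor products.

Write $\Delta(\lambda)$ for the Weyl module, $\nabla(\lambda)$ for its contravariant dual, and $\chi(\lambda)$ for their character. A module is *tilting* if it has both a $\Delta$-filtration and a $\nabla$-filtration. We use the following standard facts. For (T1)–(T4) see [Lus, Jan, Par, Kan, RH] and the summary in [AST]. For (T5) see [Kas1, Kas2].

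**(T1)** Maps $\Delta(\lambda)\to M$ correspond to vectors in $M_\lambda$ killed by all $E_j^{(n)}$ with $n>0$. As a module over the negative part, $\Delta(\lambda)$ is generated by one vector $v$, with defining relations $F_j^{(n)}v=0$ for $n>\lambda_j$.

**(T2)** $\dim\operatorname{Hom}(\Delta(\lambda),\nabla(\mu))=\delta_{\lambda\mu}$ and $\operatorname{Ext}^1(\Delta(\lambda),\nabla(\mu))=0$.

**(T3)** Tensor products preserve the existence of $\Delta$-filtrations, and of $\nabla$-filtrations.

**(T4)** For each dominant $\lambda$ there is a unique indecomposable tilting module $T(\lambda)$ with highest weight $\lambda$. This weight has multiplicity one, and $T(\lambda)$ is isomorphic to its contravariant dual. If $T$ is any tilting module with all weights at most $\lambda$ and $\dim T_\lambda=1$, then there is an injection $\Delta(\lambda)\to T$ with $\Delta$-filtered cokernel, and a surjection $T\to\nabla(\lambda)$ with $\nabla$-filtered kernel.

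**(T5)** For $b$ in the crystal $B(\nu)$, put $\varepsilon(b)=\sum\varepsilon_j(b)\omega_j$ and $\varphi(b)=\sum\varphi_j(b)\omega_j$, so that $\operatorname{wt}b=\varphi(b)-\varepsilon(b)$. Then
$$\chi(\lambda)\chi(\nu)=\sum_{b\,:\ \lambda-\varepsilon(b)\text{ dominant}}\chi(\lambda+\operatorname{wt}b).$$
The dual canonical basis $\{\bar t_b\}$ of $\nabla(\nu)$ satisfies $E_j^{(n)}\bar t_b=0$ for $n>\varepsilon_j(b)$.

Over $\mathbb Q(q)$ the modules $\Delta(\lambda)$, $\nabla(\lambda)$ and $T(\lambda)$ all coincide with the irreducible representation, and (T2)–(T4) are immediate.

## 3.2 The representation functor

Put $T_i=T(\omega_i)$, with highest weight vector $v_i$. For a coloured word $X$, let $T_X$ and $v_X$ be the corresponding tensor products.

Choose a filtration $0=M_0\subset\dots\subset M_s=T_i$ with $M_a/M_{a-1}\cong\nabla(\nu_a)$, and set
$$B_i=\bigsqcup_a B(\nu_a).$$
The top element is the one of weight $\omega_i$. For any other element, $k(b)=|\omega_i-\operatorname{wt}b|>0$, as required in §2.1.

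**Lemma 3.1.** *There are a weight basis $\{t_b\}_{b\in B_i}$ of $T_i$ and maps $u_b:T_{\varphi(b)}\to T_{\varepsilon(b)}\otimes T_i$ such that*
$$u_b(v_{\varphi(b)})=v_{\varepsilon(b)}\otimes t_b+(\text{terms whose last factor has weight}>\operatorname{wt}b).$$
*For the top element we may take $t_b=v_i$ and $u_b=1$.*

*Proof.* Let $b\in B(\nu_a)$, and abbreviate $\varepsilon=\varepsilon(b)$ and $\varphi=\varphi(b)$. We begin with the argument of [PRV].

By (T1) and adjunction, a map $\Delta(\varphi)\to\nabla(\varepsilon)\otimes\nabla(\nu_a)$ is the same as a map $\nabla(\varepsilon)^*\otimes\Bbbk_\varphi\to\nabla(\nu_a)$ over the positive Borel subalgebra. The ordinary dual $\nabla(\varepsilon)^*$ is the twist of $\Delta(\varepsilon)$ by an automorphism exchanging $E_j$ and $F_j$, up to invertible Cartan factors. So over the positive part it is generated by its lowest weight vector, subject only to that vector being killed by $E_j^{(n)}$ for $n>\varepsilon_j$. By (T5) we may send this vector to $\bar t_b$. This gives a map
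$$\Delta(\varphi)\to\nabla(\varepsilon)\otimes\nabla(\nu_a)$$
whose value on the generator has $\bar t_b$ as the coefficient of the highest weight vector of $\nabla(\varepsilon)$.

By (T3) and (T4), the surjection $T_\varepsilon\otimes M_a\to\nabla(\varepsilon)\otimes\nabla(\nu_a)$ has $\nabla$-filtered kernel. So by (T2) our map lifts to $\Delta(\varphi)\to T_\varepsilon\otimes M_a$. By (T2) and (T4), it then extends to $u_b:T_\varphi\to T_\varepsilon\otimes T_i$.

The coefficient $t_b$ of $v_\varepsilon$ in $u_b(v_\varphi)$ lies in $M_a$ and lifts $\bar t_b$. Hence the $t_b$ form a basis. The remaining terms have the stated form by comparing weights. ∎

By (T4), each $T_i$ has a nondegenerate contravariant form with $\langle v_i,v_i\rangle=1$. Give $T_X$ the product form, and define the module map $d_b$ by $\langle d_bx,y\rangle=\langle x,u_by\rangle$.

For the crossing, take any module map $T_i\otimes T_j\to T_j\otimes T_i$ sending $v_i\otimes v_j$ to $v_j\otimes v_i$. One exists by extending from $\Delta(\omega_i+\omega_j)$. We won't need the braid relation.

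These choices define $\operatorname{Rep}$ on plain webs. A balanced web is sent to the value of its erasure.

# 4. Ladders

## 4.1 Paths and runs

A *path* for a word $X=i_1\cdots i_n$ is a sequence $p=(b_1,\dots,b_n)$, with $b_a\in B_{i_a}$, such that
$$\operatorname{wt}b_1+\dots+\operatorname{wt}b_{a-1}-\varepsilon(b_a)$$
is dominant for every $a$. Its *endpoint* is $\sum_a\operatorname{wt}b_a$.

A *run* from $X$ to $Y$ is a way of building a sliced plain web. At each moment some initial segment of the slice is called the *stack*. There are three kinds of step.

- **Cross** two adjacent strands of the stack.
- **Read** the strand $i$ just to the right of the stack, using some $b\in B_i$. The stack must end in $\varepsilon(b)$. We apply $d_b$, and its outputs join the stack.
- **Write** a strand $i$, using some $b\in B_i$. The stack must end in $\varphi(b)$. We apply $u_b$, and its outputs other than the stem join the stack.

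When $b$ is the top element no vertex is drawn, and a strand simply enters or leaves the stack. A run starts with an empty stack, reads all of $X$ from left to right, then writes all of $Y$ from right to left, and ends with an empty stack. The elements used form a path $p$ for $X$ and a path $p'$ for $Y$, with the same endpoint.

An *arc* is a strand of the stack, followed through crossings from the step where it is *born* to the step where it is *removed*. Within a single step, we order the removals first, from right to left, and then the births, from left to right. Thus all births and removals take place at the right end of the stack.

Arcs of the same colour never cross, so each removal takes the youngest remaining arc of its colour. The birth and removal times of all arcs are therefore determined by $(p,p')$.

**Definition 4.1.** Let $p,p'$ be paths with the same endpoint. In the *standard run*, each read or write is followed by these crossings: each newborn arc, in order of birth, moves left past exactly those older arcs that will be removed before it. The resulting web is the *ladder* $L(p,p')$.

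This is well defined. The path conditions ensure that an arc of the required colour is present at each removal. The stack stays sorted by removal time, so the arcs needed next are at its right end, in the correct order. Finally, no arc passes an older arc of its own colour.

For a ladder $L$, we write $J(L)$ for $J$ of its standard run.

## 4.2 Recognising a ladder

In a standard run all stems reach the boundary, and each arc moves first left and then right. So ladders have no bad edges. The next two lemmas give the converse.

**Lemma 4.2.** *Every plain web $D$ with no bad edge is produced by some run.*

*Proof.* Suppose $D$ has a down vertex. All down stems come from the bottom boundary. Let $x$ be the leftmost one, and $d$ its vertex. In any slicing, the part below $d$ splits along $x$ as $A\otimes1_x\otimes A'$, and we may postpone $A'$ until after $d$. Choose the slicing so that $A$ has as few vertices as possible.

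By the choice of $x$, the web $A$ contains no down vertex. Suppose it contains an up vertex $u$. The stem $y$ of $u$ reaches the top of $D$, so it passes to the left of all inputs of $d$. Each layer after $u$ lies on one side of $y$. The layers on the right, which include $d$, can be performed before $u$ and before those on the left. This shrinks $A$, a contradiction.

So $A$ consists of crossings. Thus $D$ begins by reading the strands to the left of $x$ with top elements, crossing within the stack, and reading $x$. The remaining down stems lie to the right of $x$, so we may repeat until no down vertex is left.

Now apply the same argument upside down to what remains. This leaves only crossings in the middle, and we have a run. ∎

**Lemma 4.3.** *A run with no bad edge can be turned into the standard run by commuting crossings past other crossings, and past reads and writes taking place on their right.*

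*Proof.* Since there is no bad edge, no arc moves left after it has moved right.

At each crossing, the arc moving left is the younger one. Otherwise the younger arc, which was born on the right, has already passed the older one. Then the older arc has already moved right and cannot now move left. We say that the younger arc *owns* the crossing. It follows that two arcs cross at most once.

Along any arc $t$, the owners of successive crossings occur in order of birth. Indeed, the crossings owned by $t$ come first. Suppose that $s'$ and later $s$ move left across $t$, with $s$ older than $s'$. When $s'$ crosses $t$, the arc $s$ is to the right of $t$, and hence to the right of $s'$. So $s'$ has already passed $s$, and $s$ can no longer move left, a contradiction.

Now take the arcs in order of birth, and move the crossings owned by each one back to just after the step at which it is born, following those already moved. By the last paragraph, any crossing we pass involves neither of the two arcs concerned. Any read or write we pass occurs while both arcs are on the stack, so it takes place to their right.

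After this, an arc moves left immediately after its birth, and never again changes its order relative to older arcs. Since removals happen at the right end, that order must be the order of removal. So the run is standard. ∎

## 4.3 Ladders form a basis

**Proposition 4.4.** *The ladders $X\to Y$ are exactly the plain webs $X\to Y$ with no bad edge. They are sent to a basis of $\operatorname{Hom}(T_X,T_Y)$.*

*Proof.* The first statement was proved in §4.2.

By (T5), the coefficient of $\chi(\lambda)$ in the character of $T_X$ is the number of paths for $X$ with endpoint $\lambda$. By (T2) and (T3), the number of ladders is therefore $\dim\operatorname{Hom}(T_X,T_Y)$. It remains to prove independence.

For any sequence $p=(b_1,\dots,b_n)$, put $t_p=t_{b_1}\otimes\dots\otimes t_{b_n}$. Compare these basis vectors using the lexicographic order on $(|\operatorname{wt}b_n|,\dots,|\operatorname{wt}b_1|)$.

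Let $p,p'$ have endpoint $\lambda$. Cutting the run after its last read factors $L(p,p')$ as $T_X\to T_Z\to T_Y$, where $T_Z$ has highest weight $\lambda$. Crossings preserve the highest weight vector of the stack. So Lemma 3.1, applied at each write, shows that the second map sends $v_Z$ to $t_{p'}$ plus strictly higher terms.

The same reasoning applies to the adjoint of the first map. Hence on the $\lambda$-weight space $L(p,p')$ acts by
$$x\longmapsto\langle x,\ t_p+\text{higher}\rangle\,(t_{p'}+\text{higher}).$$

Given a nontrivial linear relation, choose an endpoint $\lambda$ occurring in it with $|\lambda|$ maximal, and restrict to the $\lambda$-weight space. The terms with other endpoints vanish. Among the rest choose $p$ minimal, and then $p'$ minimal. No other term contributes to $t_p\otimes t_{p'}$, so the coefficient of $L(p,p')$ is zero, a contradiction. ∎

# 5. Reducing the kernel

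## 5.1 The blank rules

For each proper vertex $v$, a blank immediately on its left is sent around its right side:
$$1_0\otimes v\ \longrightarrow\ J(v).\tag{R1}$$
For each colour $i$, a right shift followed by a left shift cancels:
$$(i\,0\to0\,i\to i\,0)\ \longrightarrow\ 1_{i\,0}.\tag{R2}$$
Neither rule changes the erasure.

## 5.2 The snag rules

For each snag $P$, Proposition 4.4 gives unique scalars $c_{P,L}$ with $\operatorname{Rep}P=\sum_Lc_{P,L}\operatorname{Rep}L$, summed over ladders. The rule is
$$P\ \longrightarrow\ \sum_Lc_{P,L}\,J(L).\tag{R3}$$
The slices of a standard run first shrink and then grow. So none is wider than $P$, and $J(L)$ is defined with the same boundary as $P$.

There are finitely many rules, and all of them preserve $\operatorname{Rep}$.

## 5.3 The theorems

**Theorem 5.1.**

1. *The rules (R1)–(R3) are terminal on all balanced webs.*
2. *For any coloured word $X$ and any $m\ge0$, they are confluent on the balanced webs $X0^m\to0^{|X|+m}$.*
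3. *The irreducible webs with this boundary are the webs $J(L(p,\emptyset))$, where $p$ is a path for $X$ with endpoint $0$. They are sent to a basis of $\operatorname{Hom}(T_X,\mathbf 1)$.*

Every plain web $X\to\emptyset$ is the erasure of such a balanced web once $m$ is large. The duals of the $T_i$ are again among the $T_i$, so every morphism space is isomorphic to one of these invariant spaces. Taking $X$ empty gives the evaluation algorithm: any maximal sequence of reductions of a closed web ends at its value times the identity.

**Theorem 5.2.** *There is a complexity function on plain webs, with values in a well-ordered set, such that every plain web with a bad edge admits an erased snag rule replacing it by webs of smaller complexity. These decreasing reductions are terminal and confluent, and their irreducible webs are the ladders.*

*In particular, the basis of Proposition 4.4 is defined by finitely many forbidden subwebs. The erased snag rules give a finite presentation of the tensor category generated by the $T_i$.*

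The proofs are in §5.5.

## 5.4 Examples: $\mathfrak{sl}_n$, for $n=3$ and $4$

For $\mathfrak{sl}_n$, the set $B_a$ consists of the $a$-element subsets $S\subset\{1,\dots,n\}$, and
$$\varepsilon(S)=\sum_{j\notin S,\ j+1\in S}\omega_j,\qquad\varphi(S)=\sum_{j\in S,\ j+1\notin S}\omega_j\qquad(1\le j<n).$$

For $n=3$ the down vertices are $11\to2$, $22\to1$, $21\to\emptyset$ and $12\to\emptyset$. We may take each crossing to be a multiple of the H-shaped web. Kuperberg's loop and bigon relations are then the snag rules for $d_b\circ u_b$, up to normalisation. His square relation is the snag rule for two successive crossings of the same pair of strands.

For $n=4$, consider the two ways of merging $111$ into $3$. In $111\to12\to3$, the stem of the second vertex is the output of the first, so we have a snag. It reduces to a multiple of the ladder $111\to21\to3$. This is how the $I=H$ relation of [Mor], whose two sides have the same number of vertices, acquires a direction.

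## 5.5 Proofs of Theorems 5.1 and 5.2

### Termination

Give each proper vertex of a balanced web the *key*
$$(\text{position},\ -\text{drop}),$$
and order keys lexicographically. Let $\mu(E)$ be the multiset of keys of a balanced web $E$. Compare two multisets by the multiplicity of the largest key at which they differ. The drops are bounded, so this is a well-order [DM].

Placing a subweb in a larger web shifts all of its positions by the same amount. Replacing the subweb does not alter the positions of the other vertices. So an inequality between the two sides of a rule persists in every context.

**Lemma 5.3.** *Let $L:X\to Y$ be a ladder, and put $M=\max(|X|,|Y|)$. In $J(L)$:*

1. *every proper vertex has position at most $M$;*
2. *if $|X|\neq|Y|$, a proper vertex of position $M$ has drop at least $\bigl||X|-|Y|\bigr|$;*
3. *if $|X|=|Y|$, at most one crossing has position $M$.*

*Proof.* The position of a vertex is at most the width of the wider of its two adjacent slices in the run. Equality requires that no strand lie to its right. This gives (1).

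For (2), assume by symmetry that $|X|>|Y|$. A vertex of position $M$ must be the first down vertex or a crossing before it. Such a crossing has an unread strand on its right. So the vertex is the first down vertex, and its stem is the last letter of $X$. It is then the only down vertex, so its drop is at least $|X|-|Y|$.

For (3), suppose first that $L$ has a down vertex, and hence also an up vertex. A crossing in a slice of width $M$ comes before the first down vertex or after the last up vertex. In either case it has a stem on its right. If instead $L$ consists only of crossings, two successive crossings of position $M$ would be joined by a bad edge. ∎

**Lemma 5.4.** *In (R1) and (R3), every web on the right has smaller $\mu$ than the web on the left.*

*Proof.* Rule (R1) lowers the position of its one proper vertex.

Now let $P$ be a snag of width $N$, with bad edge from $f$ to $g$ and with erased boundary $X\to Y$. By Lemma 2.3, at least one of $f,g$ has position $N$. There are four cases.

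*$f$ is up and $g$ is down.* Both the source and the target of $P$ contain blanks, so $|X|,|Y|<N$. By Lemma 5.3(1), every key on the right has position less than $N$.

*$g$ is down, and $f$ is down or a crossing.* The bad edge is the stem of $g$, so $f$ has position $N$. Writing $k(f),k(g)$ for the drops, we have $|X|=N$ and
$$|X|-|Y|=k(f)+k(g)>k(f).$$
By Lemma 5.3(1) and (2), every key on the right is smaller than the key of $f$.

*$f$ is up, and $g$ is up or a crossing.* This is the previous case upside down.

*Both are crossings.* Here $|X|=|Y|=N$. The largest possible key $(N,0)$ occurs twice on the left. By Lemma 5.3(3), it occurs at most once in each web on the right. ∎

Rule (R2) fixes $\mu$ and removes two shifts. So every rule replaces a web by webs with a lexicographically smaller pair $(\mu,\ \text{number of shifts})$. Each reduction of a linear combination therefore lowers the multiset of these pairs over its support. This proves Theorem 5.1(1).

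### Finding a rule to apply

**Proposition 5.5.** *If a balanced web has a bad edge, then one of the rules applies to it.*

*Proof.* Choose a bad edge $e$ of minimal position, from $f$ to $g$. Let $H$ be the set of vertices strictly between $f$ and $g$. By Lemma 2.3 these lie to the left of $e$, so no edge incident to $H$ is bad.

**Step 1.** *The rightmost input of any $v\in H$ starts in $H\cup\{f\}$, and its rightmost output ends in $H\cup\{g\}$.*

Take a directed path $f=v_0,\dots,v_n=v$. The intervals of $v_0,\dots,v_{n-1}$ overlap consecutively, so their union is an interval. It contains the intervals of $e$ and of some input of $v$. Hence it also contains the interval of the rightmost input of $v$. That input therefore starts at one of these $v_j$ or at a descendant of one. The second assertion is symmetric.

**Step 2.** *$H$ consists of crossings.*

Suppose $H$ contains a falling vertex, and take an earliest one. By Step 1 its stem starts in $H\cup\{f\}$. The stem is not bad, so it starts at a left shift. That shift is not in $H$, by our choice, and it is not $f$, because a bad edge starts at $f$. This is a contradiction. Rising vertices are excluded symmetrically.

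**Step 3.** *$|H|\le c^2$.*

Given $v\in H$, follow the strand through its right input backwards. As there are no bad edges, at each earlier crossing of $H$ this strand is the left output, and hence the right input. By Step 1 we arrive at an output of $f$. In the same way, following the right output of $v$ forwards leads to an input of $g$.

If two crossings lead to the same output of $f$, they lie on one left-moving strand, and the earlier has the larger position. If they lead to the same input of $g$, they lie on one right-moving strand, and the earlier has the smaller position. So $v$ is determined by this output and this input together.

**Step 4.** If $f$ and $g$ are both proper, then $\{f\}\cup H\cup\{g\}$ is a snag, and (R3) applies.

Otherwise, by symmetry, $f$ is a right shift and $e$ is its stem. Its other output is a blank, which cannot enter a crossing. So $H$ is empty, and $f,g$ can be made consecutive. If the blank enters $g$, then $g$ has a blank input just to the left of a coloured one. So $g$ is a left shift, and (R2) applies. If not, then $e$ is the leftmost input of $g$. So $g$ is proper and has a blank immediately on its left, and (R1) applies. ∎

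### The irreducible webs

**Lemma 5.6.** *Every irreducible balanced web $E:X0^m\to0^{|X|+m}$ is $J(L)$ for some ladder $L$.*

*Proof.* By Proposition 5.5, $E$ has no bad edge. It also has no rising vertex, because the stem of a last rising vertex would be a coloured edge reaching the top. So blanks can enter only left shifts.

We claim the following.

$(*)$ *If a blank lies immediately to the left of a coloured edge in some slice, then these are the two inputs of a left shift.*

Indeed, the coloured edge ends at some vertex $v$. The blank survives until then, since it can be used only together with its right neighbour. If $v$ does not use the blank, then $v$ is proper and (R1) applies. This proves $(*)$.

If $E$ has no down vertex, then $X$ is empty and $E$ is an identity. Otherwise, let $x$ be the leftmost bottom strand that becomes the stem of a down vertex, and call that vertex $d$. Below the first vertex on $x$, the web splits as $A\otimes1_x\otimes A'$. Here $A$ has no down vertex, hence no blanks, and so consists of crossings. The first vertex on $x$ is therefore not a left shift, and must be $d$.

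Postpone $A'$ until after $d$. By $(*)$, the shifts carrying the blanks of $d$ past all coloured strands can be performed immediately after $d$. What remains is an irreducible web of the same form, whose down stems come from strands to the right of $x$.

By induction, $E=J(w)$ for a run $w$. This run has no bad edge, by Lemma 2.2. The commutations in Lemma 4.3 do not change $J(w)$, since a crossing to the left of a down vertex is also to the left of the shifts that follow it. So $E=J(L)$. ∎

*Proof of Theorem 5.1(2) and (3).* By Lemma 5.6 and Proposition 4.4, the irreducible webs have linearly independent images. By termination, their images span the image of all webs with this boundary, which is $\operatorname{Hom}(T_X,\mathbf 1)$. So every $J(L(p,\emptyset))$ is irreducible, and (3) follows.

Two linear combinations that agree modulo the rules have the same image. Each reduces to a combination of irreducible webs, and by independence these combinations coincide. This proves (2). ∎

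*Proof of Theorem 5.2.* Define the complexity of a plain web $D$ to be the minimum of $\mu(J(w))$ over its slicings $w$. This does not depend on the number of blanks used. It is at most $\mu(E)$ for any balanced web $E$ with erasure $D$, because pushing the coloured strands to the left cannot increase a position.

Suppose $D$ has a bad edge. Start from a web $J(w)$ attaining the minimum, and apply (R1) and (R2) for as long as possible. The result still has erasure $D$, so it has a bad edge by Lemma 2.2. By Proposition 5.5, rule (R3) applies. Erasing this reduction replaces $D$ by webs of smaller complexity, by Lemma 5.4.

So the decreasing reductions terminate. Every erased snag contains a bad edge, so the irreducible webs are exactly the ladders. The remaining assertions follow from Proposition 4.4, as in the previous proof. ∎

# 6. Connections with earlier work

## 6.1 Confluence in low rank

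Kuperberg [Kup] found the spiders of rank two and their non-elliptic bases. Sikora and Westbury [SW] developed the theory of confluence behind them and extended the bases to surfaces.

For $\mathfrak{sl}_4$, Hagemeyer [Hag] proved a generalised form of confluence, in which a relation may have two leading terms. Gaetz, Pechenik, Pfannerer, Striker and Swanson [GPPSS] constructed a rotation-invariant basis from move-equivalence classes of webs. All of these works respect planar isotopy, and in that respect they are stronger than Theorem 5.1. I know of no earlier finite, terminal and confluent system in arbitrary rank.

## 6.2 Presentations

Cautis, Kamnitzer and Morrison [CKM] proved the completeness conjecture of [Mor]. Presentations have since been found in type C [BERT], for the orthogonal groups [BW], and in type B [BER]. These have explicit coefficients and far fewer relations than mine.

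The recent preprint [WT] also concerns webs and tilting modules. I have not been able to compare it with this paper in detail. I therefore claim no priority for the existence of a finite presentation or of a ladder basis in all types. The contribution here is the local description of the basis, together with termination and confluence.

## 6.3 Light ladders

The ladders of §4 are a version of Elias's double ladders [El1]. Those were modelled on Libedinsky's light leaves [Lib], and are closely related to the bases of Westbury [Wes] and Fontaine [Fon]. The independence argument in Proposition 4.4 follows [El1] and [AST].

In these constructions the maps that reorder strands may be chosen freely. Here they are fixed, in such a way that every subweb of a ladder is again a ladder. The blanks are analogous to the edges labelled $n$ in the ladders of [CKM].

## 6.4 Rewriting in tensor categories

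For crossings alone, our normal form is the one from Lafont's convergent presentation of the symmetric groups [Laf]. General diamond lemmas for linear tensor categories have been developed by Elias [El2], Schelstraete [Sch], and Barbier and Schelstraete [BS]. The last two works obtain termination by allowing rules to depend on context, as Theorem 5.2 does. Theorem 5.1 needs no such restriction. Unlike these works, I deduce confluence from a known dimension rather than by resolving overlaps.

# 7. Further questions

- Are the erased snag rules terminal in every order? Without blanks, gathering the vertices of a snag can increase positions, and the argument of §5.5 breaks down.
- Is there a finite confluent system in higher rank for webs up to all planar isotopies, perhaps using further auxiliary strands?
- Can the coefficients $c_{P,L}$ be given in closed form, at least for $\mathfrak{sl}_n$?
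- Do the overlaps of snags give a useful description of the relations amongst the relations, as a step towards foams in other types?
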